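\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title{Descent Systems for Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where an arbitrary complex spherical variety $X$ is rationally smooth. To each orbit $Y$ we attach a {\em descent system} $S^Y$, a disjoint union of Bruhat posets $W^J$ obtained from the Luna--Vust data of $X$. We prove that $X$ is rationally smooth along $Y$ if and only if $|S^Y|=\codim Y$ and no transversal singularity belongs to one explicit family, modelled on the cone over an even-dimensional quadric. We then classify the descent systems of all rationally smooth spherical singularities. They are built from the weight systems of multiplicity free modules and exactly six exceptional systems. For embeddings of groups we recover Renner's classification of the combinatorially smooth subsets $J\subseteq S$.
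\end{abstract}

\section*{Introduction}

A toric variety is rationally smooth exactly where its fan is simplicial. For the toric variety $X(J)$ of a weight polytope, Renner \cite{R1} expresses this condition as
\[
|S^J|=|S|,
\]
where $S^J\subseteq W^J$ is the {\bf descent system} of $J$, and he solves this equation in terms of the Dynkin diagram. His aim is to find the Betti numbers of projective embeddings of groups. The same subsets $J$ turn out to govern the rational smoothness of those embeddings \cite{R2}, and Gonzales \cite{Go} describes their equivariant cohomology.

Toric varieties and group embeddings are two families of {\bf spherical varieties}. The {\em smoothness} of a general spherical variety is decided by criteria of Brion \cite{B2}, Gagliardi \cite{Ga}, and Gagliardi, Hofscheier and Pearson \cite{GHP}. The last two rest on the fact that a smooth slice is a multiplicity free module. These modules were classified by Kac \cite{Kac}, Benson and Ratcliff \cite{BR}, and Leahy \cite{Le}.

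In this paper we settle the corresponding question for rational smoothness, where no linear model is available.

\begin{definition}
A complex variety $X$ of dimension $n$ is {\em rationally smooth} at $x$ if, at all points of a classical neighbourhood of $x$, its rational local cohomology is that of $\C^n$.
\end{definition}

The closest earlier result is Brion's criterion for torus actions \cite{B3}, which extends the theorem of Carrell and Peterson on Schubert varieties \cite{Ca}. It is recalled in Theorem~\ref{brion}. It is recursive: to use it along an orbit $Y$ one has to count invariant curves at every orbit above $Y$. It also leaves open which singularities pass the test.

We have two main results. The first, Theorem~\ref{main1}, reduces the test to the single equation
\[
|S^Y|=\codim Y
\]
and identifies the only other obstruction, a family of slices that we call {\bf even cones}. The second, Theorem~\ref{main2}, solves this equation for all spherical varieties. Apart from the weights of multiplicity free modules there are six solutions. Three come from odd-dimensional quadrics, and three from the nilpotent cones of Jordan algebras of rank three.

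The classification is one of descent systems, that is, of marked Coxeter diagrams. We do not list the singularities up to isomorphism. Whether a given variety is rationally smooth is decided by Theorem~\ref{main1}, together with the known tables of reductive spherical subgroups (Remark~\ref{compute}).

Three of our tools are borrowed. The finite morphism of Lemma~\ref{finite} comes from \cite{B3}. Lemma~\ref{bound} is the dimension bound used by Kac, applied to fixed point sets. The sequences of Lemma~\ref{admissible} are modelled on Knop's algorithm \cite{Kn}.

\section{Spherical Cones}\label{cones}

Let $G$ be a connected reductive group over $\C$, with maximal torus and Borel subgroup $T\subseteq B$, roots $\Phi\supseteq\Phi^+$ and Weyl group $(W,S)$. Fix a $W$-invariant inner product on $X(T)\otimes\mathbb{R}$. A normal $G$-variety is {\bf spherical} if it has a dense $B$-orbit. It then has finitely many $B$-orbits. Our general reference is \cite{T2}.

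We use the following results of Brion \cite[Proposition A1, Theorem 1.1, Corollary 2]{B3}.

\begin{theorem}\label{brion}
\begin{enumerate}
\item A rationally smooth variety is locally irreducible.
\item The fixed point set of a torus in a rationally smooth variety is rationally smooth.
\item Let a torus act on an irreducible affine variety $Z$, with an attractive fixed point $0$ and a finite number $N$ of closed irreducible invariant curves. If $Z$ is rationally smooth then $N=\dim Z$. If $Z\setminus\{0\}$ is rationally smooth and $N=\dim Z$, then $Z$ is rationally smooth.
\end{enumerate}
\end{theorem}

\begin{definition}
A {\em spherical cone} is an affine spherical variety with a fixed point, denoted $0$.
\end{definition}

Let $Y$ be an orbit in a spherical variety $X$. By the local structure theorem \cite{BLV,T2}, $X$ is locally, along $Y$, the product of a smooth variety and a spherical cone $Z_Y$ of dimension $\codim Y$. The group acting on $Z_Y$ is the identity component of a subgroup of a Levi subgroup $L$, and it contains $[L,L]$. We call $Z_Y$ the {\bf slice} along $Y$. Thus $X$ is rationally smooth along $Y$ if and only if $Z_Y$ is rationally smooth.

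By the {\bf slices of a cone} $Z$ we mean $Z$ itself, its slices along the minimal nonzero orbits, their slices along minimal nonzero orbits, and so on. For $Z=Z_Y$ these are the slices of $X$ along the orbits whose closures contain $Y$.

Let $Z$ be a spherical cone for $G$. Write $\C[Z]=\bigoplus_{\lambda\in\Gamma}V(\lambda)$, let $\mathscr{C}$ be the convex cone spanned by $\Gamma$, and let $\Sigma$ be the set of spherical roots. The next lemma is well known.

\begin{lemma}\label{grading}
The algebra $\C[Z]$ has a $G$-invariant positive grading.
\end{lemma}
\begin{proof}
The product $V(\lambda)V(\mu)$ involves only highest weights $\lambda+\mu-\tau$ with $\tau\in\mathbb{R}_{\geq0}\Sigma$. So we need an integral linear form that vanishes on $\Sigma$ and is positive on $\mathscr{C}\setminus\{0\}$.

Since $Z$ has a fixed point, some invariant valuation is positive on $\mathscr{C}\setminus\{0\}$, and it is nonpositive on $\Sigma$. Hence $\mathscr{C}$ is pointed and meets $\mathbb{R}_{\geq0}\Sigma$ only in $0$. The spherical roots are linearly independent, nonnegative combinations of positive roots, with pairwise non-acute angles \cite{B1}. So any dominant element of $\mathbb{R}\Sigma$ lies in $\mathbb{R}_{\geq0}\Sigma$. Thus $\mathscr{C}\cap\mathbb{R}\Sigma=\{0\}$, and the form exists.
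\end{proof}

We always fix such a grading and replace $G$ by $G\times\C^*$. Then $0$ is attractive, and characters of $T$ have a $W$-invariant degree that vanishes on $\Phi$. Put
\[
\PP(Z)=[Z\setminus\{0\}]/\C^*.
\]

Let $\rho\subseteq\mathscr{C}$ be a rational ray, let $\lambda$ generate $\Gamma\cap\rho$, and let $f_\rho$ be a $B$-eigenfunction of weight $\lambda$. Let $P\supseteq B$ be the parabolic subgroup whose Levi subgroup $L$ has the roots orthogonal to $\rho$. The local structure theorem gives an affine spherical $L$-variety $Z'$ with
\begin{equation}\label{local}
\{f_\rho\neq0\}\cong R_u(P)\times Z',\qquad \{f_\rho=1\}\cong R_u(P)\times Z_\rho ,
\end{equation}
where $Z_\rho=Z'\cap\{f_\rho=1\}$ is spherical under $(\ker\lambda)^\circ\subseteq L$. If $\rho$ is the weight cone of a minimal nonzero orbit closure, then $Z_\rho$ is the slice along that orbit. In general $Z'/\C^*$ has a unique closed $L$-orbit, which we denote by
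\[
O_\rho\subseteq\PP(Z).
\]

Let $U$ be an affine $T$-variety, and let $E$ be a rational subspace or closed half-line in $X(T)\otimes\mathbb{R}$. We write $U(E)$ for the set of common zeros of the $T$-eigenfunctions whose weights are not in $E$. This construction commutes with products. By integral dependence it also commutes with taking inverse images under finite equivariant morphisms. If $E$ is a subspace, then $U(E)$ is the fixed point set of the subtorus $T_E$ annihilated by $E$.

\begin{lemma}\label{bound}
Let $E$ be a rational subspace. The centralizer $B_E$ of $T_E$ in $B$ has finitely many orbits in $Z(E)$. In particular
\[
\dim Z(E)\leq\dim E+|\Phi^+\cap E|.
\]
\end{lemma}
\begin{proof}
Let $O$ be one of the finitely many $B$-orbits and let $x\in O^{T_E}$. The tangent space of $O^{T_E}$ at $x$ is $(\mathfrak{b}/\mathfrak{b}_x)^{T_E}$, which is the image of $\mathfrak{b}_E$. So every $B_E$-orbit in $O^{T_E}$ is open. The stated bound is $\dim B_E/T_E$.
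\end{proof}

\section{The Descent System $S^Y$}\label{descent}

A {\bf $T$-curve} in a spherical cone is a closed, irreducible, $T$-stable curve. The weights of the nonconstant eigenfunctions on such a curve lie on a single ray, which we call its {\bf weight}.

\begin{definition}
The {\em descent system} $S^Z$ of a spherical cone $Z$ is the set of weights of its $T$-curves. For $\rho\in S^Z$, let $m(\rho)$ be the number of $T$-curves of weight $\rho$. For an orbit $Y$ in a spherical variety, put $S^Y=S^{Z_Y}$.
\end{definition}

\begin{proposition}\label{rays}
A dominant ray $\rho$ belongs to $S^Z$ if and only if it is an extremal ray of $\mathscr{C}$ and $O_\rho$ contains a $T$-fixed point. The $T$-curves of weight $\rho$ correspond bijectively to these fixed points, and $f_\rho$ vanishes identically on none of them. Hence
\[
S^Z=\bigsqcup_\rho W\rho\cong\bigsqcup_\rho W^{J(\rho)},\qquad J(\rho)=\{s\in S\;|\;s\rho=\rho\},
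\]
where $\rho$ runs through the rays just described.
\end{proposition}
\begin{proof}
Recall that, in an affine variety, a point fixed by a maximal torus has a closed orbit.

Let $x\neq0$ lie on a $T$-curve of dominant weight $\rho$. Choose a homogeneous component $M\subseteq\C[Z]$ that does not vanish at $x$. Evaluation at $x$ is a $T$-eigenvector $ev_x\in M^*$ of weight $-\mu$, with $\mu\in\rho$. Let $v\in V(\mu)$ be a highest weight vector. Then $ev_x\otimes v$ is nonzero and $T$-fixed, so its orbit is closed. Therefore some homogeneous $G$-invariant $F$ of positive degree is nonzero on it.

The function $y\mapsto F(ev_y\otimes v)$ is a $B$-eigenfunction on $Z$, has weight on $\rho$, and is nonzero at $x$. So $\rho\subseteq\mathscr{C}$ and $f_\rho(x)\neq0$. If a power of $f_\rho$ is a product of two $B$-eigenfunctions, then neither factor vanishes at $x$, so both have their weights on $\rho$. Thus $\rho$ is extremal.

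It follows that the curves of weight $\rho$ are the $T$-fixed points of $\PP(Z)$ at which $f_\rho\neq0$. By (\ref{local}) these lie in $Z'/\C^*$. Their $L$-orbits are closed, so they lie in $O_\rho$.
\end{proof}

In particular there are finitely many $T$-curves. They are therefore stable under every connected group of equivariant automorphisms, and do not depend on the chosen grading.

\begin{remark}\label{compute}
The descent system can be computed from $\Gamma$ and $\Sigma$. Let $\mathscr{C}_\rho$ be the degree zero part of $\mathscr{C}+\mathbb{R}\rho$. By Luna--Vust theory, the weight monoid of $O_\rho$ consists of the points of $\mathbb{Z}\Gamma$ in one face of $\mathscr{C}_\rho$. This is the smallest face containing every element of $\mathscr{C}_\rho$ that is a nonnegative combination of spherical roots supported in $L$.

The space $O_\rho=L/H$ is affine, so $H$ is reductive, and it is determined by its weight monoid \cite{Lo}. It has a $T$-fixed point exactly when $H$ has maximal rank. This is read off from the tables of reductive spherical subgroups \cite[\S10]{T2}.
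\end{remark}

For an arbitrary $\rho\in S^Z$, we now let $f_\rho$ be a Weyl translate of the function attached to its dominant conjugate.

\begin{lemma}\label{finite}
The morphism $\pi=(f_\rho):Z\to\C^{S^Z}$ is finite. Hence $|S^Z|\geq\dim Z$.
\end{lemma}
\begin{proof}
The image of $\pi^{-1}(0)\setminus\{0\}$ in $\PP(Z)$ is closed and $T$-stable. It has no fixed point, so it is empty. Since the $f_\rho$ are homogeneous, $\pi$ is finite.
\end{proof}

\begin{definition}
The cone $Z$ is {\em tight} if $|S^Z|=\dim Z$.
\end{definition}

If $Z$ is tight then $\pi$ is surjective. For a subspace $E$, the set $Z(E)$ is then the inverse image of the coordinate subspace indexed by $S^Z\cap E$. By Krull's theorem, each irreducible component of $Z(E)$ maps onto that subspace. Lemma~\ref{bound} now gives the basic inequality for tight cones:
\begin{equation}\label{basic}
|S^Z\cap E|\leq\dim E+|\Phi^+\cap E|.
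\end{equation}

\begin{proposition}\label{inherit}
Every slice of a tight cone is tight.
\end{proposition}
\begin{proof}
It suffices to treat the slice $Z_\rho$ along a minimal nonzero orbit. Here $\rho\in S^Z$. Let $n=\dim Z$, and let $T_1$ be the subtorus annihilated by $\rho$. By (\ref{local}), $\pi$ restricts to a finite, surjective, $T_1$-equivariant morphism
\[
R_u(P)\times Z_\rho\to\C^{n-1}.
\]
No root, and no other element of $S^Z$, is proportional to $\rho$. So $T_1$ has no zero weight on $\C^{n-1}$ or on the Lie algebra of $R_u(P)$.

For each half-line $h$ of characters of $T_1$ we have
\[
\dim R_u(P)(h)+\dim Z_\rho(h)=\dim\C^{n-1}(h).
\]
Summing over $h$ gives $\sum_h\dim Z_\rho(h)=\dim Z_\rho$.

The descent system of $Z_\rho$ is defined using $T_1\times\C^*$. But $Z_\rho$ is already spherical without the factor $\C^*$, so restriction to $T_1$ is injective on the span of its weight cone. Two rays with the same restriction are made dominant by the same Weyl group element. Hence, by Proposition~\ref{rays}, distinct elements of $S^{Z_\rho}$ restrict to distinct half-lines $h$. For each of these, $Z_\rho(h)$ contains a curve. Thus $|S^{Z_\rho}|\leq\dim Z_\rho$, and equality follows from Lemma~\ref{finite}.
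\end{proof}

\section{Tight Cones and Rational Smoothness}\label{criterion}

In this section we find all the ways in which a tight cone can fail to be rationally smooth.

Let $\mathbb{S}^{2m}$ be the complex sphere $\{q=1\}\subseteq\C^{2m+1}$, where $q$ is a nondegenerate quadratic form and $m\geq1$. It is homogeneous under $SO_{2m+1}$, and also under $G_2$ if $m=3$. A maximal torus has two fixed points on it, and these are antipodal.

\begin{definition}\label{even}
A spherical cone $Z$ is {\em even} if, for some $W$-fixed ray $\beta\subseteq\mathscr{C}$, the orbit $O_\beta$ is dense in $\PP(Z)$ and
\[
O_\beta\cong(\mathbb{S}^{2m_1}\times\cdots\times\mathbb{S}^{2m_k})/\Delta,\qquad k\geq1.
\]
Here $G$ acts on the spheres through distinct simple factors $SO_{2m_i+1}$ or $G_2$, and $\Delta$ consists of the products of an even number of the $k$ antipodal maps.
\end{definition}

The quadrics $\{z^2=q(u)\}$ and $\{q_1(u_1)=q_2(u_2)\}$, with $u$, $u_1$, $u_2$ in spaces of odd dimension at least three, are even cones with $k=1$ and $k=2$. In any even cone $m(\beta)=2$. So an even cone has more than $\dim Z$ $T$-curves, and it is not rationally smooth.

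From now on we identify each ray of $S^Z$ with its point of degree one.

\begin{proposition}\label{key}
Let $Z$ be tight, and assume that $Z\setminus\{0\}$ is rationally smooth. Then either $Z$ is rationally smooth or $Z$ is even.
\end{proposition}
\begin{proof}
Let $n=\dim Z$, and split $S^Z$ into
\[
\mathscr{A}=\{\rho\;|\;m(\rho)=1\}\quad\text{and}\quad\mathscr{B}=\{\rho\;|\;m(\rho)\geq2\}.
\]
If $\mathscr{B}$ is empty then $Z$ is rationally smooth, by Theorem~\ref{brion}. Assume that it is not empty.

{\bf Step 1: extreme weights.} Let $C$ be an irreducible component of $Z(E)$, for a subspace $E$. Let $\rho$ be a vertex of the convex hull of $S^Z\cap E$. We claim that $C$ contains exactly one $T$-curve of weight $\rho$.

It contains at least one, because $\pi(C)$ is the whole coordinate subspace. On $\pi(C)\cap\{f_\rho\neq0\}$ every $T$-invariant function is constant, since $\rho$ is a vertex. The invariants of $C\cap\{f_\rho\neq0\}$ form a domain integral over these, so they are constant as well. The curves of weight $\rho$ give closed $T$-orbits in $C\cap\{f_\rho\neq0\}$, so there is only one.

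Taking $E$ to be the whole space, we see that $\mathscr{A}\neq\emptyset$.

{\bf Step 2: lines.} Let $\ell$ be the affine line through two points of $S^Z$, and let $E$ be its linear span. By (\ref{basic}), $\ell$ contains at most three points of $S^Z$. If it contains three, then it is parallel to a root.

By parts 1 and 2 of Theorem~\ref{brion}, the irreducible components of $Z(E)$ meet only at $0$. Let $c$ be their number. By Step 1, the two outer points on $\ell$ have $m=c$. A middle point has $m\geq c$, since every component contains a curve of that weight.

{\bf Step 3: $\mathscr{B}$ is one point.} Let $\lambda\in\mathscr{A}$ and $\beta\in\mathscr{B}$. By Step 2, the line through them contains three points, $\beta$ is the middle one, and $c=1$. The line is parallel to a root $\alpha$, and $s_\alpha$ acts on it as a reflection preserving the three points. Hence
\[
2\beta-\lambda=s_\alpha\lambda\in\mathscr{A}.
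\]
So $\mathscr{A}$ is symmetric about $\beta$, and $\beta$ is its barycentre. Therefore $\mathscr{B}=\{\beta\}$, and $\beta$ is fixed by $W$.

Moreover each $\lambda-\beta$, for $\lambda\in\mathscr{A}$, is a positive multiple of a root, and different $\lambda$ give different roots. These roots form a $W$-stable set $\Psi$ with $|\Psi|=n-1$.

{\bf Step 4: the dense orbit.} Let $\alpha\in\Psi$, and let $E$ be the span of $\alpha$ and $\beta$. The open part $\{f_\beta\neq0\}$ of the image of $Z(E)$ in $\PP(Z)$ is an irreducible affine surface. The rank one subgroup attached to $\alpha$ acts on it through $PGL_2$, with finitely many orbits by Lemma~\ref{bound}. So the surface has a unique closed orbit, and this orbit contains all $m(\beta)\geq2$ fixed points of weight $\beta$.

The only affine homogeneous space of $PGL_2$ with more than one torus fixed point is $\mathbb{S}^2$. Hence $m(\beta)=2$, and $s_\alpha$ interchanges the two fixed points. Also $\alpha$ is not a root of the stabilizer $H\supseteq T$ of either point.

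Since $\beta$ is $W$-fixed, $O_\beta=G/H$ with $H$ reductive. Its dimension is at least $|\Psi|=\dim\PP(Z)$. So $O_\beta$ is dense, and the root system of $H$ is $\Phi\setminus\Psi$.

{\bf Step 5: the spheres.} Suppose that $\Psi$ contains two adjacent simple roots. Then it contains the rank two system $\Phi_0$ that they generate. Applied to the span of $\beta$ and $\Phi_0$, (\ref{basic}) gives $1+2|\Phi_0^+|\leq3+|\Phi_0^+|$. This is false, because $|\Phi_0^+|\geq3$.

Now consider an irreducible component of $\Phi$ that meets $\Psi$. The set $\Psi$ contains all of its roots of some length. By the previous paragraph there is only one simple root of that length, and no other length occurs in $\Psi$. Since $\Phi\setminus\Psi$ is closed, and a long root is a sum of two short ones, $\Psi$ cannot consist of the long roots when there are two lengths. So the component has type $A_1$, $B_m$ or $G_2$, and $\Psi$ meets it in the short roots.

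Thus $G/H^\circ$ is a product of $k$ spheres as in Definition~\ref{even}. The group $N_G(H^\circ)/H^\circ$ is generated by the $k$ antipodal maps, and permutes the $2^k$ fixed points simply transitively. As $G/H$ has two fixed points, $H/H^\circ$ has index two in this group.

A reflection $s_\alpha$, with $\alpha\in\Psi$ in the $i$-th factor, acts on the fixed points like the $i$-th antipodal map. By Step 4, none of these maps lies in $H/H^\circ$. Hence $H/H^\circ=\Delta$, and $Z$ is even.
\end{proof}

\begin{theorem}\label{main1}
Let $Y$ be an orbit in a spherical variety $X$. Then $|S^Y|\geq\codim Y$, and the following are equivalent.
\begin{enumerate}
\item $X$ is rationally smooth along $Y$.
\item $|S^Y|=\codim Y$, and no slice of $Z_Y$ is an even cone.
\end{enumerate}
\end{theorem}
\begin{proof}
The inequality is Lemma~\ref{finite}. Put $Z=Z_Y$.

Assume {\em 1}. Then $Z$ has exactly $\dim Z$ $T$-curves, so it is tight. All of its slices are rationally smooth, so none of them is even.

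Assume {\em 2}, and argue by induction on $\dim Z$. By Proposition~\ref{inherit}, the slices along the minimal nonzero orbits of $Z$ again satisfy {\em 2}. So they are rationally smooth. The rationally smooth locus is open and stable under the group, so it contains $Z\setminus\{0\}$. Since $Z$ is not even, Proposition~\ref{key} shows that $Z$ is rationally smooth.
\end{proof}

\begin{remark}
Up to scalars, the spherical roots of a slice are spherical roots of $X$. Those of an even cone are multiples of the short dominant roots of subdiagrams of type $A_1$, $B_m$ or $G_2$. If $X$ has no spherical root of this kind, then the equation $|S^Y|=\codim Y$ alone is equivalent to rational smoothness along $Y$.
\end{remark}

\begin{example}
Let $Z_a=\{(x,z)\;|\;\det x=z^a\}$, where $x$ is a symmetric $3\times3$ matrix. This is a spherical cone of dimension six for $SL_3\times\C^*$. Its $T$-curves are the six coordinate axes of $x$, so it is tight for every $a\geq1$.

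The slice along the matrices of rank one is $\{z^a=q(u)\}$ with $u\in\C^3$. It is an even cone exactly when $a$ is even, and no other slice is even. So $Z_a$ is rationally smooth if and only if $a$ is odd. The weight cone and the descent system are essentially the same for all $a$.
\end{example}

\section{The Classification of Descent Systems}\label{classification}

Let $W\rho\subseteq S^Z$ be an orbit, with $\rho$ dominant. Its {\bf diagram} is the Coxeter diagram of $W$, with the nodes outside $J(\rho)$ marked and the unmarked components deleted. We write $(X_n;i)$ for the diagram of type $X_n$ marked at node $i$, in Bourbaki's numbering. We do not distinguish $B_n$ from $C_n$, or diagrams related by a symmetry.

Two orbits are {\bf linked} if their diagrams share a component of the Coxeter diagram of $W$. The equivalence classes generated by this relation are the {\bf blocks} of $S^Z$.

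A module is {\bf multiplicity free} if it is a spherical variety. We always let a separate copy of $\C^*$ act on each irreducible summand.

\begin{theorem}\label{main2}
Let $Z$ be a rationally smooth spherical cone or, more generally, a tight one. Then each block of $S^Z$ has the diagrams of one of the following.
\begin{enumerate}
\item The set of weights of an indecomposable multiplicity free module whose irreducible summands are minuscule or one-dimensional.
\item One of the six exceptional systems
\begin{gather*}
(A_2;1,2),\qquad(B_3;2),\qquad(F_4;1),\qquad(G_2;1),\\
(B_2;1)\sqcup(B_2;2),\qquad(B_3;1)\sqcup(B_3;3).
\end{gather*}
\end{enumerate}
Conversely, every finite collection of such blocks is the descent system of a rationally smooth spherical cone, for a suitable group with the given Weyl group.
\end{theorem}

\begin{remark}
The modules in part 1 are known \cite{Kac,BR,Le}. Let $V_n$ and $U_n$ be the standard modules of $SL_n$ and $Sp_{2n}$. Up to automorphisms, the irreducible ones are
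\[
\C,\quad V_n,\quad\Lambda^2V_n,\quad U_n,\quad V_m\otimes V_n,\quad U_n\otimes V_2,\quad U_n\otimes V_3,\quad U_2\otimes V_n,
\]
the vector module of $SO_{2n}$, the spin modules of $Spin_7$, $Spin_9$ and $Spin_{10}$, and the $27$-dimensional module of $E_6$.

The reducible ones are the sum of two inequivalent $8$-dimensional modules of $Spin_8$, and
\begin{gather*}
V_n^{(*)}\oplus V_n,\qquad V_n^{(*)}\oplus\Lambda^2V_n,\qquad V_n^{(*)}\oplus(V_n\otimes V_m),\\
U_n\oplus U_n,\qquad(A\otimes V_2)\oplus(V_2\otimes A').
\end{gather*}
Here $V_n^{(*)}$ is $V_n$ or its dual, and each of $A$, $A'$ is $\C$, some $V_m$ or some $U_m$. In particular, no block has more than two orbits.
\end{remark}

The next three results prepare the proof. In all of them $Z$ is tight.

Call a sequence $\lambda_1,\dots,\lambda_t$ of distinct elements of $S^Z$ {\bf admissible} if $\lambda_i\neq s_\alpha\lambda_j$ whenever $j<i$ and $\alpha$ is a root orthogonal to $\lambda_1,\dots,\lambda_{j-1}$. This notion depends only on the action of $W$ on the set $S^Z$.

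\begin{lemma}\label{admissible}
Every admissible sequence is linearly independent.
\end{lemma}
\begin{proof}
Let $E$ be the span of the sequence. For $\alpha\in\Phi^+\cap E$, let $j$ be the first index for which $\lambda_j$ is not orthogonal to $\alpha$, and put $\mu_\alpha=s_\alpha\lambda_j\in S^Z\cap E$.

The point $\mu_\alpha$ is not a term $\lambda_i$. For $i>j$ this is admissibility, for $i=j$ it is clear, and for $i<j$ it holds because $s_\alpha$ fixes $\lambda_i$.

Suppose that $\mu_\alpha=\mu_{\alpha'}$, with indices $j\leq j'$. If $j=j'$ then $\alpha=\alpha'$. If $j<j'$, then $s_{\alpha'}$ fixes $\lambda_1,\dots,\lambda_j$. So $\lambda_{j'}=s_{\alpha''}\lambda_j$, where $\alpha''=s_{\alpha'}\alpha$ is orthogonal to $\lambda_1,\dots,\lambda_{j-1}$. This contradicts admissibility.

Hence $|S^Z\cap E|\geq t+|\Phi^+\cap E|$, and (\ref{basic}) gives $t\leq\dim E$.
\end{proof}

A {\bf flat} is the intersection $\Phi_0$ of $\Phi$ with a subspace. Let $W_0$ be its Weyl group, and put
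\[
b(\Phi_0)=1+\rk\Phi_0+|\Phi_0^+|.
\]

\begin{corollary}\label{count}
If $\rho_1,\dots,\rho_p\in S^Z$ lie in distinct $W$-orbits, then for every flat
\[
|W_0\rho_1|+\cdots+|W_0\rho_p|\leq b(\Phi_0)+p-1.
\]
\end{corollary}
\begin{proof}
Choose a maximal admissible sequence in $A=\bigcup_i W_0\rho_i$. By Lemma~\ref{admissible} it has at most $p+\rk\Phi_0$ terms.

Any other element of $A$ has the form $s_\alpha\lambda_j$, where $\alpha>0$ and $\lambda_j$ is the first term not orthogonal to $\alpha$. So that element is determined by $\alpha$. It lies in the same $W$-orbit as $\lambda_j$, hence in the same $W_0$-orbit, and this forces $\alpha\in\Phi_0$.
\end{proof}

In particular, no element of $S^Z$ is moved by all three reflections of a flat of type $A_1^3$, because $8>7$. We call this the {\bf cube test}. Note that, in a simply laced system, any two or three mutually orthogonal roots, with their negatives, form a flat.

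\begin{proposition}\label{orbits}
The diagram of an orbit in $S^Z$ is empty, or is one of the following.
\begin{enumerate}
\item $(A_n;1)$, $(A_n;2)$, $(B_n;1)$, $(B_3;3)$, $(B_4;4)$, $(D_n;1)$, $(D_5;5)$, $(E_6;1)$.
\item $(A_n;1)\times(A_m;1)$, or $(B_n;1)\times(A_m;1)$ with $m\leq2$ or $n=2$.
\item $(A_2;1,2)$, $(B_3;2)$, $(F_4;1)$, $(G_2;1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Corollary~\ref{count} with $p=1$. Each inequality below compares $|W_0\rho|$ with $b(\Phi_0)$.

{\bf Case 1: two marks in one component.} Take $\Phi_0$ to be the path joining them. For $A_m$ with $m\geq3$, the orbit has at least $m(m+1)>(m+1)(m+2)/2$ elements. For $B_m$ it has at least $m2^m>m^2+m+1$. For $F_4$ and $G_2$ we get $144>29$ and $12>9$. So the path is $A_2$.

An adjacent third node is impossible, since it gives $A_3$ ($12>10$) or $B_3$ ($24>13$). A mark in another component is impossible, since it gives $A_2\times A_1$ ($12>8$). So the diagram is $(A_2;1,2)$.

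{\bf Case 2: a single mark.} The cube test excludes
\begin{itemize}
\item $(A_n;i)$ for $3\leq i\leq n-2$, using $e_1-e_{n+1}$, $e_2-e_n$, $e_3-e_{n-1}$;
\item $(D_n;i)$ for $2\leq i\leq n-2$, using $e_1+e_n$, $e_1-e_n$, $e_2-e_{n-1}$;
\item $(D_n;n)$ for $n\geq6$, using $e_1+e_2$, $e_3+e_4$, $e_5+e_6$;
\item $(E_7;7)$, since $2\omega_7$ is a sum of three mutually orthogonal roots.
\end{itemize}
Apart from $(E_6;1)$, the other orbits of $E_6$, $E_7$, $E_8$ have at least $72$, $126$, $240$ elements, against the bounds $43$, $71$, $129$. The inner nodes of $F_4$ give $96>29$.

In type $B$, the following cannot occur as subdiagrams: $(B_m;2)$ with $m\geq4$, as $2m(m-1)>m^2+m+1$; $(B_4;3)$, as $32>21$; and $(B_5;5)$, as $32>31$. This leaves the connected diagrams in the statement.

{\bf Case 3: marks in several components.} By the cube test there are two components. By Cases 1 and 2 each has one mark and is on the list just found.

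Take a root in one component that moves $\rho$. Together with it, the cube test excludes $(A_n;2)$ for $n\geq3$, $(D_n;1)$, $(D_5;5)$ and $(E_6;1)$ as the other component. Indeed, each of these has two orthogonal roots that move $\rho$. The product with the same $A_1$ excludes $(B_3;2)$, $(B_3;3)$, $(B_4;4)$, $(F_4;1)$ and $(G_2;1)$, by
\[
24>15,\quad16>15,\quad32>23,\quad48>31,\quad12>11.
\]
So each component is $(A_n;1)$ or $(B_n;1)$. Finally, the flats $B_2\times B_2$ ($16>13$) and $B_3\times A_3$ ($24>22$) leave only the products in part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A rationally smooth cone is tight, by Theorem~\ref{main1}. So let $Z$ be tight.

{\bf Step 1: the exceptional blocks.} An orbit from part 3 of Proposition~\ref{orbits} is linked to no other orbit. Otherwise, apply Corollary~\ref{count} with $p=2$ to the shared component. The four cases give the contradictions
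\[
6+3>7,\qquad12+6>14,\qquad24+24>30,\qquad6+6>10.
\]

Next suppose that the two ends of a component $B_n$ are marked by two different orbits. Then $n\leq4$ by Proposition~\ref{orbits}, and $n=4$ is excluded by $8+16>22$. For $n=2$ or $3$, Corollary~\ref{count} is an equality.

A third orbit on this component would add at least $4$ to the left side and $1$ to the right. If one of the two diagrams had a second component, passing to a flat $B_n\times A_1$ would add at least $4$ to the left side and $2$ to the right. So these two orbits form a block, one of the last two exceptional systems.

{\bf Step 2: the other blocks.} In any other block, all marks on a given component of type $B$ are at the same end. So we can choose root lengths for which every mark is a minuscule fundamental weight. Let $V$ be the module with one irreducible summand for each orbit, having the prescribed diagram. Its weights correspond bijectively and $W$-equivariantly to the elements of the block. We must show that $V$ is multiplicity free.

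Form the bipartite graph that joins each orbit to the components in its diagram. {\em This graph has no cycle.} Indeed, a cycle would involve $p\geq2$ orbits and $p$ components. Choose one root in each of these components. Then choose a point of each orbit that is moved by both of the roots next to it in the cycle. Corollary~\ref{count}, for the flat $A_1^p$, gives $4p\leq3p$, which is absurd.

Write the dominant point of the $j$-th orbit as
\[
\rho_j=\zeta_j+\sum_c a_{jc}\,\omega_{jc}.
\]
Here $\zeta_j$ is central, $c$ runs through the components of the diagram, $\omega_{jc}$ is the marked fundamental weight, and $a_{jc}>0$. Since the graph has no cycle, we can write $a_{jc}=a_jb_c$ with $a_j,b_c>0$.

Define a linear map on the characters of $V$ as follows. It sends the character of the $j$-th copy of $\C^*$ to $\zeta_j/a_j$, and it multiplies by $b_c$ on the $c$-th component. This map is $W$-equivariant. It sends each weight of $V$ to a positive multiple of the corresponding point of $S^Z$. By Lemma~\ref{admissible}, every admissible sequence of weights of $V$ is therefore linearly independent.

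Now recall Knop's algorithm \cite[\S3]{Kn}. Choose a highest weight $\lambda_1$, and delete the weights $\lambda_1-\alpha$ for the positive roots $\alpha$ not orthogonal to it. Pass to the roots orthogonal to $\lambda_1$, and repeat with the weights not yet chosen or deleted, until none is left. The module is multiplicity free if and only if the chosen weights are linearly independent.

Our weights are minuscule, so each deleted weight $\lambda_j-\alpha$ equals $s_\alpha\lambda_j$. The chosen sequence is thus admissible, and $V$ is multiplicity free.

{\bf Step 3: existence.} A product of rationally smooth spherical cones is again one, and its descent system is the disjoint union of theirs. So it suffices to realize each block. A module as in part 1 realizes its own set of weights.

Let $Q_n\subseteq\C^{2n+1}$ be the cone of isotropic vectors. It has an isolated singularity, dimension $2n$, and $2n$ invariant curves for $SO_{2n+1}\times\C^*$. So it is rationally smooth. As a cone for $G_2\times\C^*$, $Q_3$ realizes $(G_2;1)$.

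For $n=2,3$, let $\mathscr{S}_n$ be the spin module of $Spin_{2n+1}$. Then $Q_n\times\mathscr{S}_n$ is rationally smooth, and its $T$-curves give $(B_n;1)\sqcup(B_n;n)$. To see that it is spherical for $Spin_{2n+1}\times(\C^*)^2$, apply the local structure theorem to the highest coordinate on $Q_n$. This reduces the question to the action of $Spin_{2n-1}\times(\C^*)^2$ on two copies of its spin module. These are $V_2\oplus V_2$ and $U_2\oplus U_2$, which are multiplicity free.

Finally, consider the complexified Jordan algebra of Hermitian $3\times3$ matrices over a composition algebra of dimension $a=2,4,8$. Its connected automorphism group has type $A_2$, $C_3$, $F_4$. Let $\mathscr{N}$ be the cone of nilpotent elements. It is cut out in the traceless matrices by $\mathrm{tr}\,x^2=\det x=0$, and it is a complete intersection of dimension $3a$.

The nonzero weights of the traceless matrices are the $3a$ short roots, each with multiplicity one. The zero weight space is diagonal, and meets $\mathscr{N}$ only in $0$. So $\mathscr{N}$ has $3a$ $T$-curves. Their diagram is $(A_2;1,2)$, $(B_3;2)$ or $(F_4;1)$.

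We compute the slice along the unique minimal nonzero orbit. Let $e$ be a highest weight vector, placed in the $(1,2)$ entry, and let $e'$ have the opposite weight. The coroot of this weight grades the traceless matrices, with pieces of dimensions $1,a,a,a,1$. The transversal given by the local structure theorem consists of the elements
\[
x=e+z\,\mathrm{diag}(1,1,-2)+u+we',
\]
with $u$ in the piece of degree $-1$. After normalizing $e'$,
\[
\mathrm{tr}\,x^2=6z^2+2w,\qquad\det x=-2z(z^2-w)+q(u).
\]
Here $q$ is nondegenerate: it is the pairing that $e$ defines between the $(1,3)$ and $(2,3)$ parts of $u$.

So the slice is $\{q(u)=8z^3\}\subseteq\C^{a+1}$. The Levi subgroup acts on $u$ through $SO_2$, $SO_4$ or $Spin_7$, together with scalars. Hence the slice is normal and spherical. It has an isolated singularity and $a$ invariant curves, so it is rationally smooth.

It follows that $\mathscr{N}$ is normal and spherical, and that $\mathscr{N}\setminus\{0\}$ is rationally smooth. By Theorem~\ref{brion}, $\mathscr{N}$ is rationally smooth. (The sphericity of these cones is also proved by Chen \cite{Ch}.)
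\end{proof}

We close by returning to group embeddings and Betti numbers.

\begin{example}
Let $M$ be a $\mathscr{J}$-irreducible monoid of type $J$, as in \cite{R1}, and let $Y$ be the closed orbit of $X=[M\setminus\{0\}]/\C^*$. The slice $Z_Y$ is a reductive monoid of dimension $|S|+2|\Phi_J^+|$ \cite{T1}. Its invariant curves lie in the closures of its minimal nonzero orbits, which are indexed by $S\setminus J$. In the notation of \cite{R1},
\[
S^Y\cong\bigsqcup_{s\in S\setminus J}S^J_s\times S^J_s .
\]
All the slices are monoids, so none of them is even.

Suppose that $X$ is rationally smooth. The diagram of the $s$-th orbit consists of two copies of the components of $J$ adjacent to $s$. By Proposition~\ref{orbits} it is empty or equal to $(A_m;1)\times(A_m;1)$. The graph in Step 2 above has no cycle, so no component of $J$ is adjacent to two nodes of $S\setminus J$. These are the two conditions of \cite[Theorem 3.2]{R1}.

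Conversely, these conditions give $|S^Y|=|S|+2|\Phi_J^+|$. Thus $X$ is rationally smooth exactly when $J$ is combinatorially smooth, in agreement with \cite{R2}.
\end{example}

\begin{remark}
As in \cite{R1,Go}, the descent systems give Betti numbers. Let $X$ be a projective, rationally smooth spherical variety whose $T$-fixed points all lie in closed orbits. Fix a generic dominant cocharacter $\gamma$. For a closed orbit $Y$, let $I(Y)\subseteq S$ be the type of the Levi subgroup acting on $Z_Y$, and put
\[
\nu_Y(w)=|\{\rho\in S^Y\;|\;\langle w\rho,\gamma\rangle>0\}|.
\]
Then
\[
\sum_i\dim H^{2i}(X;\mathbb{Q})\,t^i=\sum_Y\sum_{w\in W^{I(Y)}}t^{\,l(w)+\nu_Y(w)}.
\]
Indeed, $H^*(X)$ is the direct sum of the compactly supported cohomologies of the attracting sets \cite{Ki}. It vanishes in odd degrees \cite{BJ}, so its dimension is the number of fixed points. Hence each attracting set contributes exactly one class, in twice its dimension. By the local structure theorem and the finite surjection $\pi$, the attracting set indexed by $(Y,w)$ has dimension $l(w)+\nu_Y(w)$.
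\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} C. Benson and G. Ratcliff, {\em A classification of multiplicity free actions}, J. Algebra 181 (1996), 152--186.

\bibitem{B1} M. Brion, {\em Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra 134 (1990), 115--143.

\bibitem{B2} M. Brion, {\em Sur la g\'eom\'etrie des vari\'et\'es sph\'eriques}, Comment. Math. Helv. 66 (1991), 237--262.

\bibitem{B3} M. Brion, {\em Rational smoothness and fixed points of torus actions}, Transform. Groups 4 (1999), 127--156.

\bibitem{BJ} M. Brion and R. Joshua, {\em Vanishing of odd dimensional intersection cohomology II}, Math. Ann. 321 (2001), 399--437.

\bibitem{BLV} M. Brion, D. Luna and Th. Vust, {\em Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986), 617--632.

\bibitem{Ca} J. B. Carrell, {\em The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56 (1994), Part 1, 53--61.

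\bibitem{Ch} E. Y.-Y. Chen, {\em Classification of spherical nilcones}, arXiv:2612.01908.

\bibitem{Ga} G. Gagliardi, {\em A combinatorial smoothness criterion for spherical varieties}, Manuscripta Math. 146 (2015), 445--461.

\bibitem{GHP} G. Gagliardi, J. Hofscheier and H. Pearson, {\em Toricness and smoothness criteria for spherical varieties}, arXiv:2601.06376.

\bibitem{Go} R. Gonzales, {\em Equivariant cohomology of rationally smooth group embeddings}, arXiv:1112.1365.

\bibitem{Kac} V. G. Kac, {\em Some remarks on nilpotent orbits}, J. Algebra 64 (1980), 190--213.

\bibitem{Ki} F. Kirwan, {\em Intersection homology and torus actions}, J. Amer. Math. Soc. 1 (1988), 385--400.

\bibitem{Kn} F. Knop, {\em Some remarks on multiplicity free spaces}, in: Representation Theories and Algebraic Geometry (Montreal, 1997), Kluwer, 1998, 301--317.

\bibitem{Le} A. S. Leahy, {\em A classification of multiplicity free representations}, J. Lie Theory 8 (1998), 367--391.

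\bibitem{Lo} I. Losev, {\em Proof of the Knop conjecture}, Ann. Inst. Fourier 59 (2009), 1105--1134.

\bibitem{R1} L. E. Renner, {\em Descent systems for Bruhat posets}, J. Algebraic Combin. 29 (2009), 413--435.

\bibitem{R2} L. E. Renner, {\em Rationally smooth algebraic monoids}, Semigroup Forum 78 (2009), 384--395.

\bibitem{T1} D. A. Timashev, {\em Equivariant compactifications of reductive groups}, Sb. Math. 194 (2003), 589--616.

\bibitem{T2} D. A. Timashev, {\em Homogeneous Spaces and Equivariant Embeddings}, Encyclopaedia of Mathematical Sciences 138, Springer, 2011.

\end{thebibliography}

\end{document}
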